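\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\makeatletter\@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\cO{\mathcal{O}}
\def\wt{\mathrm{wt}}
\def\ord{\mathrm{ord}}
\def\ge{\geqslant}
\def\le{\leqslant}

\title{K\"AHLER--EINSTEIN METRICS ON MULTILINEAR HYPERSURFACES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every smooth hyperplane section of the Segre variety
$(\mathbb{P}^n)^k$ admits a K\"ahler--Einstein metric, for all $n\ge 1$ and $k\ge 2$.
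By the same method we solve the Calabi problem for the blow-ups of the quintic
del Pezzo threefold along twisted cubics.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Fano variety with log terminal singularities. By a
\emph{valuation} we mean a function $v=c\cdot\ord_G$, where $G$ is a prime divisor
over $X$ and $c\in\Q_{>0}$. Denote its log discrepancy by $A(v)$.

\begin{definition}[\cite{FO18}, \cite{BJ20}]
The expected vanishing order of $-K_X$ along $v$ is
$$
S(v)=\lim_{l\to\infty}\ \max\ \frac{v(g_1)+\ldots+v(g_N)}{lN},
$$
where $l$ is sufficiently divisible, and the maximum is taken over all bases
$g_1,\ldots,g_N$ of $H^0(X,-lK_X)$.
\end{definition}

\begin{theorem}[\cite{Fu19}, \cite{Li17}, \cite{BJ20}, \cite{CDS15}, \cite{Ti15}]
\label{theorem:criterion}
The variety $X$ is K-semistable if and only if $S(v)\le A(v)$ for every valuation $v$.
It is K-stable if this inequality is always strict. A smooth $X$ admits a
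K\"ahler--Einstein metric if and only if it is K-polystable.
\end{theorem}

The \emph{Calabi problem} for a family of Fano manifolds asks for all its members that
admit a K\"ahler--Einstein metric. Members with many symmetries can often be treated
by Tian's criterion \cite{Ti87}.

\begin{example}
Cheltsov and Shramov \cite{CS09} obtained in this way K\"ahler--Einstein metrics on
two del Pezzo threefolds: the quintic threefold $V_5\subset\P^6$ and the Fermat sextic
in $\P(1,1,1,2,3)$.
\end{example}

Results on all smooth members are much rarer, particularly in unbounded dimension
(see~\cite{XZ26}).

\begin{example}
A smooth hypersurface of degree $d\ge 3$ in $\P^{N}$ is K-stable if $d=N$ or $d=N-1$
(see \cite{AZ22}). The same has recently been proved for all smooth Fano cubics and
quartics (see \cite{LX26} and the references therein). For general Fano complete
intersections, see \cite{CDG26}.
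\end{example}

\bigskip

Let $f$ be a multilinear form on $(\C^{n+1})^k$, where $n\ge 1$ and $k\ge 2$, and let
$$
X_f=\big\{f=0\big\}\subset\underbrace{\P^n\times\ldots\times\P^n}_{k}.
$$
This hypersurface is smooth exactly when the hyperdeterminant of $f$ is non-zero
(see \cite[Chapter~14]{GKZ94}). It is then a Fano manifold of dimension $nk-1$, and
$-K_{X_f}\sim nH$, where $H$ is the class of multidegree $(1,\ldots,1)$. If $nk\ge 4$,
its Picard rank is $k$. The number of moduli grows like $(n+1)^k$ when $k\ge 3$.
As far as we know, the Calabi problem for these manifolds had been solved only in the
following cases:
\begin{itemize}
\item $k=2$, where $X_f$ is homogeneous (for $n=2$ it is the del Pezzo threefold
called $W$ in \cite{CS09});
\item $(n,k)=(1,3)$, where $X_f$ is the sextic del Pezzo surface, which is
K\"ahler--Einstein (see \cite{Book});
\item $(n,k)=(1,4)$, where $X_f$ is a threefold in the Mori--Mukai family 4.1, which is
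K-stable by a theorem of Belousov and Loginov \cite{BL23}.
\end{itemize}

Our main result settles all cases.

\begin{theorem}
\label{theorem:main}
Every smooth hypersurface $X_f\subset(\P^n)^k$ admits a K\"ahler--Einstein metric.
If $n(k-2)\ge 2$, then it is K-stable.
\end{theorem}

The condition $n(k-2)\ge 2$ excludes only the first two cases listed above, in which
the automorphism group is infinite.

The proof also applies to singular hypersurfaces. Let $k\ge 3$. For $2\le j\le k$, let
$B_j\cong(\P^n)^{k-2}$ be the product of all factors except the first and the $j$-th.
Regard $f$ as a bilinear form in the two omitted groups of variables. Its determinant,
if it is not identically zero, defines a divisor $\Delta_j\in|-K_{B_j}|$.

\begin{theorem}
\label{theorem:singular}
Suppose that $k\ge 3$, the hypersurface $X_f$ is normal, and the pairs $(B_j,\Delta_j)$
are defined and log canonical for $j=2,\ldots,k$. Then $X_f$ has log terminal
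singularities and is K-semistable.
\end{theorem}

\begin{example}
For the diagonal form $f=\sum_{a=0}^n x_{1a}x_{2a}\cdots x_{ka}$, each $\Delta_j$ is the
toric boundary of $B_j$. So $X_f$ is K-semistable.
\end{example}

Our second application concerns $V_5$. Let $X$ be the blow-up of $V_5$ along a smooth
twisted cubic, and let $E$ be the exceptional divisor. These threefolds form the
Mori--Mukai family 2.20. By \cite{Book}, a general member is K-stable, exactly one member
$X_0$ has infinite automorphism group, and $X_0$ is K-polystable. The remaining members
were left undecided there.

The projection from the twisted cubic gives a conic bundle $X\to\P^2$. Its discriminant
$\Delta$ is a cubic curve with at most nodes (see \cite{MM83}, \cite{Be77}). We will see
that $E\to\P^2$ is a double cover branched over a smooth conic $R$. Call $X$
\emph{special} if $\Delta$ has a node at which one of the two branches is tangent to $R$
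or contained in $R$.

\begin{theorem}
\label{theorem:V5}
Every smooth threefold $X$ in the family 2.20 is K-semistable. If $X$ is not special,
then it is K-stable. The only special threefold that admits a K\"ahler--Einstein metric
is $X_0$.
\end{theorem}

\begin{remark}
In both cases we bound $\sum v(g_i)$ by differentiating the sections $g_i$ and computing
the resulting Wronskian. Such determinants are a classical tool in the theory of
Weierstrass points and in Diophantine approximation. Determinants of bases entered
K-stability through \cite{Ber13} and \cite{FO18}, and our choice of derivatives is close
in spirit to the flags of Abban and Zhuang \cite{AZ22}. We measure differential forms by
the K\"ahler seminorm of a valuation (see \cite{Te16}, cf.\ \cite{XZ26b}).
For $X_f$, the Wronskian has excess weight only along certain one-forms, and these are
controlled because they restrict to contact forms on flag varieties in $X_f$.
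\end{remark}

\begin{remark}
We prove nothing about factors of different dimensions. Theorem~\ref{theorem:main} does
not extend to them without further hypotheses: a smooth hyperplane section of
$\P^1\times\P^2$ is the surface $\mathbb{F}_1$, which is not K\"ahler--Einstein.
\end{remark}

Section~\ref{section:preliminaries} collects the facts about valuations that we need.
Theorems~\ref{theorem:singular} and~\ref{theorem:main} are proved in
Section~\ref{section:Segre}, and Theorem~\ref{theorem:V5} is proved in
Section~\ref{section:V5}.

\section{Preliminaries}
\label{section:preliminaries}

Let $X$ be a normal projective variety with $K_X$ Cartier, let $F=\C(X)$, and let $v$ be a
valuation with valuation ring $\cO_v$. Let $\Lambda\subset\Omega^1_{F/\C}$ be the
$\cO_v$-module generated by the forms $dg/g$, where $g\in F^*$. It is free. A basis is
given by the forms $du_i/u_i$, where $u_1$ is a uniformizer and the other $u_i$ lift a
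transcendence basis of the residue field.

\begin{definition}
The weight $\wt(\eta)$ of a rational $p$-form $\eta$ is the least value of $v$ on the
coefficients of $\eta$ in a basis of $\bigwedge^p\Lambda$.
\end{definition}

For functions one has $\wt(g)=v(g)$. Using the basis above, one sees that
\begin{equation}
\label{eq:weights}
\wt(\eta\wedge\eta')\ge\wt(\eta)+\wt(\eta'),\qquad \wt(d\eta)\ge\wt(\eta),
\end{equation}
and that weights do not change when $v$ is extended to a finite extension of $F$.
If $\omega$ is a form of top degree, then
$$
\wt(\omega)=A(v)+v\big(\mathrm{div}_X(\omega)\big).
$$

\begin{remark}
\label{remark:base}
Let $X\to B$ be a surjective morphism to a smooth variety. The restriction $v_B$ of $v$ to
$\C(B)$ is either trivial or a valuation in our sense (see \cite[Lemma~4.1]{BHJ17}).
Let $A_B(v_B)$ be its log discrepancy, which is $0$ in the trivial case. Let $\omega_B$
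generate the canonical sheaf of $B$ at the center of $v_B$. Since the module $\Lambda$ of
$v_B$ is contained in that of $v$, we have $\wt(\omega_B)\ge A_B(v_B)$.
\end{remark}

Let $\eta_1,\ldots,\eta_r$ be rational one-forms that are linearly independent over $F$.
We call
$$
\mu_i=\wt(\eta_1\wedge\ldots\wedge\eta_i)-\wt(\eta_1\wedge\ldots\wedge\eta_{i-1})
$$
their \emph{successive weights}.

\begin{lemma}
\label{lemma:derivations}
For each $i$, the set $\eta_i+F\eta_1+\ldots+F\eta_{i-1}$ contains a form of weight
$\mu_i$. Moreover, there are derivations $\xi_1,\ldots,\xi_r$ of $F$ such that
$\eta_i(\xi_i)=1$, $\eta_j(\xi_i)=0$ for $j<i$, and
$$
v(\xi_ig)\ge v(g)-\mu_i
$$
for all $g\in F$.
\end{lemma}

\begin{proof}
Choose a basis $\epsilon_1,\epsilon_2,\ldots$ of $\Lambda$ such that
$\epsilon_1,\ldots,\epsilon_i$ and $\eta_1,\ldots,\eta_i$ span the same $F$-space for
every $i\le r$. Then $\eta_i\equiv c_i\epsilon_i$ modulo the previous forms, and
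$v(c_i)=\mu_i$. The dual derivations $\partial_i$ satisfy $\partial_ig/g\in\cO_v$.
Put $\xi_i=\partial_i/c_i$.
\end{proof}

\begin{lemma}
\label{lemma:determinant}
Let $g_1,\ldots,g_N\in F$, and let $D_1,\ldots,D_N$ be maps $F\to F$ such that
$v(D_ag)\ge v(g)-\lambda_a$ for all $g$. Then
$$
\sum_i v(g_i)\le v\big(\det(D_ag_i)\big)+\sum_a\lambda_a.
$$
\end{lemma}

\begin{proof}
Every term of the determinant has valuation at least $\sum v(g_i)-\sum\lambda_a$.
\end{proof}

\begin{lemma}
\label{lemma:RC}
Let $X$ be a Fano manifold that is K-semistable but not K-stable. Then there is a
valuation $v$ such that $S(v)=A(v)$ and the residue field of $v$ embeds in the function
field of a rationally connected variety.
\end{lemma}

\begin{proof}
By \cite{LX14}, there is a non-trivial test configuration for $X$ with zero Futaki
invariant whose central fiber $Y$ is a Fano variety with log terminal singularities.
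Let $v$ be the restriction of $\ord_Y$ to $\C(X)$. By \cite{Fu19} and \cite{Li17}, it is
a valuation, and $A(v)-S(v)$ is a positive multiple of the Futaki invariant. Its residue
field is contained in $\C(Y)$, and $Y$ is rationally connected by \cite{Zh06}.
\end{proof}

\section{Hyperplane sections of Segre varieties}
\label{section:Segre}

Let $X=X_f$ satisfy the hypotheses of Theorem~\ref{theorem:singular}. Put $F=\C(X)$, and
fix a valuation $v$. Choose affine coordinates $x_i=(x_{i1},\ldots,x_{in})$ on the $i$-th
factor that are regular at the center of $v$, and regard $f$ as a polynomial in them. Put
$$
\theta_i=\sum_{a=1}^n\frac{\partial f}{\partial x_{ia}}\,dx_{ia}\in\Omega^1_{F/\C},
\qquad\text{so that}\qquad\theta_1+\ldots+\theta_k=0.
$$
Since $X$ is irreducible, $f$ depends on each $x_i$. The derivatives
$\partial f/\partial x_{ia}$ do not depend on $x_i$, so the non-zero ones do not vanish
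identically on $X$. We renumber the coordinates so that $a_i=\partial f/\partial x_{i1}$
is non-zero in $F$ for every $i$. Then
\begin{equation}
\label{eq:forms}
\theta_k,\ \theta_{k-1},\ \ldots,\ \theta_2,\quad dx_{ia}\quad(1\le i\le k,\ 2\le a\le n)
\end{equation}
is a basis of $\Omega^1_{F/\C}$. Let $\zeta_k,\ldots,\zeta_2$ be its first $k-1$
successive weights. In particular, $\zeta_k=\wt(\theta_k)$.

Let $\omega$ be the residue of $\frac{1}{f}\bigwedge dx_{ia}$ on $X$. It generates the
canonical sheaf in our chart. The wedge product of the forms \eqref{eq:forms} is
$\pm a_1\cdots a_k\,\omega$. Thus the sum of all their successive weights is
\begin{equation}
\label{eq:total}
A(v)+v(a_1\cdots a_k).
\end{equation}

The following sets will index the derivatives in our Wronskian. For
$\rho=(\rho_1,\ldots,\rho_j)\in\Z_{\ge0}^j$, define $P(\rho)\subset\Z_{\ge0}^{j-1}$ by
induction on $j$. If $j=1$, it consists of the empty sequence. If $j\ge 2$, put
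$s_j=\max(0,\alpha_j-\rho_j)$, and let $(\alpha_2,\ldots,\alpha_j)$ belong to $P(\rho)$
when
$$
s_j\le\min(\rho_1,\ldots,\rho_{j-1})\quad\text{and}\quad
(\alpha_2,\ldots,\alpha_{j-1})\in P(\rho_1-s_j,\ldots,\rho_{j-1}-s_j).
$$
The recursion attaches non-negative integers $s_j,\ldots,s_2$ to each $\alpha\in P(\rho)$.
They satisfy
\begin{equation}
\label{eq:degrees}
s_2+\ldots+s_j\le\rho_1,\qquad
(\alpha_i-s_i)+s_{i+1}+\ldots+s_j\le\rho_i\quad(2\le i\le j).
\end{equation}

\begin{lemma}
\label{lemma:count}
Put $[m]_t=1+t+\ldots+t^{m-1}$ and $t_1=1$. Then
$$
\sum_{\alpha\in P(\rho)}\ \prod_{i=2}^jt_i^{\alpha_i-s_i}
=\prod_{i=1}^j[\rho_i+1]_{t_i}-\prod_{i=1}^j[\rho_i]_{t_i}.
$$
\end{lemma}

\begin{proof}
For $j=1$ both sides equal $1$. Let $j\ge 2$, and put
$T(s)=\prod_{i<j}[\rho_i+1-s]_{t_i}$. By induction, the terms with $s_j=0$ contribute
$[\rho_j+1]_{t_j}(T(0)-T(1))$, and those with $s_j=s\ge1$ contribute
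$t_j^{\rho_j}(T(s)-T(s+1))$. The latter add up to $t_j^{\rho_j}T(1)$. So the total is
$[\rho_j+1]_{t_j}T(0)-[\rho_j]_{t_j}T(1)$.
\end{proof}

Fix $l\ge 1$. Let $\mathcal{P}_l$ be the space of polynomials over $F$ in new variables
$y_{ia}$ that have degree at most $l$ in each group $y_i=(y_{i1},\ldots,y_{in})$. Put
$$
M_l=\dim\mathcal{P}_l=\binom{l+n}{n}^k,\qquad N=M_l-M_{l-1}=h^0(X,lH).
$$
The exponents of any one variable in all monomials of $\mathcal{P}_l$ add up to
$m_l=lM_l/(n+1)$. Put $\sigma=m_l-m_{l-1}$, so that
\begin{equation}
\label{eq:sigma}
(n+1)\sigma=lN+M_{l-1}.
\end{equation}

We write a complex polynomial $g(x)$ as its Taylor expansion $g(x+y)\in F[y]$ at the
generic point of $X$. Then
$$
f(x+y)=z_1+\ldots+z_k+(\text{terms of degree}\ \ge 2),\qquad
z_i=\sum_a\frac{\partial f}{\partial x_{ia}}\,y_{ia}.
$$
We take $z_i,y_{i2},\ldots,y_{in}$ as \emph{adapted variables} in the $i$-th group.
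The determinant of this change of variables is $a_i$.

Let $P$ be the set of pairs $p=(\alpha,\beta)$, where $\beta=(\beta_{ia})_{a\ge 2}$ consists
of non-negative integers, the numbers $\rho_i=l-\sum_a\beta_{ia}$ are non-negative, and
$\alpha\in P(\rho_1,\ldots,\rho_k)$. Put
$$
\gamma_j=\sum_{p\in P}s_j\ge 0\qquad(2\le j\le k).
$$
For fixed $\beta$, the two products in Lemma~\ref{lemma:count} enumerate the adapted
monomials of $\mathcal{P}_l$ and of $\mathcal{P}_{l-1}$ whose $y$-part is $y^\beta$. Hence
\begin{equation}
\label{eq:sums}
|P|=N,\qquad\sum_{p\in P}\beta_{ia}=\sigma,\qquad\sum_{p\in P}\alpha_j=\sigma+\gamma_j.
\end{equation}

\begin{lemma}
\label{lemma:Wronskian}
One has $\gamma_2+\ldots+\gamma_k=lN-n\sigma$. For every basis $g_1,\ldots,g_N$ of
$H^0(X,lH)$, one has
$$
\sum_{i=1}^Nv(g_i)\le\sigma A(v)+\sum_{j=2}^k\gamma_j\zeta_j.
$$
\end{lemma}

\begin{proof}
For $p=(\alpha,\beta)\in P$, put
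$$
h_p=y^\beta\prod_{j=2}^kz_j^{\alpha_j-s_j}\big(-z_1-\ldots-z_{j-1}\big)^{s_j}.
$$
This polynomial is homogeneous, and it lies in $\mathcal{P}_l$ by \eqref{eq:degrees}.
Put $z=z_1+\ldots+z_k$. The hyperplane $z=0$ is the tangent space to $X$ at the generic
point. On it we use the ordered coordinates $u=(z_k,\ldots,z_2,(y_{ia})_{a\ge2})$, which
correspond to the forms \eqref{eq:forms}. There we have
$-z_1-\ldots-z_{j-1}=z_j+\ldots+z_k$, so that
\begin{equation}
\label{eq:leading}
h_p\big\vert_{z=0}=u^p+(\text{monomials with lexicographically larger exponents}),
\end{equation}
where $u^p=z_k^{\alpha_k}\cdots z_2^{\alpha_2}y^\beta$.

It follows that the $h_p$, together with the products $z\cdot m$ for all adapted monomials
$m\in\mathcal{P}_{l-1}$, form a basis of $\mathcal{P}_l$. Its determinant with respect to
the adapted monomials is a non-zero integer. Both bases are homogeneous in
$z_1,\ldots,z_k$. Comparing the sums of their degrees in these variables, we get
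$$
(k-1)\sigma+\sum_j\gamma_j+km_{l-1}+M_{l-1}=km_l.
$$
By \eqref{eq:sigma}, this is the first assertion.

The determinant just considered does not change if we replace $z\cdot m$ by
$f(x+y)\cdot m$, because this adds only terms of higher degree. The adapted monomials
of $\mathcal{P}_l$ have determinant $\pm(a_1\cdots a_k)^{m_l}$ with respect to the monomials
in $y$, and hence also with respect to the monomials in $x+y$. The same holds for $l-1$. Now
apply multiplicativity of determinants to the exact sequence
$$
0\longrightarrow\mathcal{P}_{l-1}\xrightarrow{\ f(x+y)\ }\mathcal{P}_l\longrightarrow
F\otimes_\C H^0(X,lH)\longrightarrow 0.
$$
We see that the images of the $h_p$ form a basis of the last space, whose determinant
with respect to $g_1,\ldots,g_N$ lies in $\C^*\cdot(a_1\cdots a_k)^{\sigma}$.

Let $\xi_1,\ldots,\xi_{nk-1}$ be the derivations that Lemma~\ref{lemma:derivations}
attaches to the forms \eqref{eq:forms}. For $p\in P$, let $D_p$ be the product of their
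powers, in a fixed order, with the same exponents as in $u^p$. Extend
$D_p\colon H^0(X,lH)\to F$ by $F$-linearity, and view it as a functional on
$\mathcal{P}_l$. By the Leibniz rule, it kills homogeneous polynomials of degree larger
than $|p|=\deg u^p$. On those of degree $|p|$, it acts as the corresponding product of
constant directional derivatives along the tangent vectors
$$
\xi_i=\frac{\partial}{\partial u_i}+\sum_{j>i}c_{ij}\frac{\partial}{\partial u_j},
\qquad c_{ij}\in F.
$$
This product is $\partial^p/\partial u^p$ plus derivatives with lexicographically smaller
exponents. Order $P$ first by degree and then lexicographically. By \eqref{eq:leading},
the matrix $(D_ph_{p'})$ is triangular with positive integers on the diagonal. Therefore
$$
\det\big(D_pg_i\big)\in\C^*\cdot(a_1\cdots a_k)^{-\sigma}.
$$
Lemma~\ref{lemma:determinant}, together with \eqref{eq:total} and \eqref{eq:sums}, now gives
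$$
\sum_iv(g_i)\le-\sigma v(a_1\cdots a_k)+\sigma\big(A(v)+v(a_1\cdots a_k)\big)
+\sum_j\gamma_j\zeta_j,
$$
as required.
\end{proof}

Next we bound $\zeta_j$. Let $v_j$ be the restriction of $v$ to $\C(B_j)$.

\begin{lemma}
\label{lemma:contact}
For $2\le j\le k$, one has
$$
A(v)-n\zeta_j\ge A_{B_j}(v_j)-v_j(\Delta_j)\ge 0.
$$
\end{lemma}

\begin{proof}
Let $M$ be the matrix of $f$ as a bilinear form in the first and the $j$-th groups of
homogeneous variables. The generic fiber of $X\to B_j$ is the flag variety in
$\P^n\times\P^n$ defined by $M$. Let $\omega_B$ be the wedge product of the differentials
of the affine coordinates on $B_j$. We claim that
\begin{equation}
\label{eq:contact}
\omega_B\wedge\theta_j\wedge(d\theta_j)^{n-1}=c\cdot\det(M)\cdot\omega
\end{equation}
for some $c\in\C^*$. This is an identity between relative forms on the generic fiber.
There $\theta_j$ is a section of $\Omega^1(1,1)$, so $\theta_j\wedge(d\theta_j)^{n-1}$ is a
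section of the trivial bundle $\Omega^{2n-1}(n,n)$, and the residue form is a generator of
this bundle. If $M$ is the identity matrix, then $\theta_j$ is the standard contact form,
and the ratio of the two sections is a non-zero complex number. One reduces to this case by
a linear change of coordinates on the first factor, which preserves $\theta_j$ and
multiplies the residue form by $\det(M)$. This proves \eqref{eq:contact}.

By Lemma~\ref{lemma:derivations}, there is a form $\theta=\theta_j+\varphi$ of weight
$\zeta_j$, where $\varphi$ is an $F$-linear combination of $\theta_{j+1},\ldots,\theta_k$.
Thus $\varphi$ is a combination of differentials of coordinates on $B_j$, and
$\omega_B\wedge\varphi=0$ and $\omega_B\wedge d\varphi=0$. So \eqref{eq:contact} still holds
with $\theta$ in place of $\theta_j$. By \eqref{eq:weights} and Remark~\ref{remark:base},
$$
A_{B_j}(v_j)+n\zeta_j\le\wt\big(\omega_B\wedge\theta\wedge(d\theta)^{n-1}\big)
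=v_j(\Delta_j)+A(v).
$$
This is the first inequality. The second holds since $(B_j,\Delta_j)$ is log canonical.
\end{proof}

\begin{proposition}
\label{proposition:estimate}
There is $\varepsilon>0$, depending only on $n$ and $k$, such that
$$
A(v)-S(v)\ge\varepsilon\big(A(v)-n\,\wt(\theta_k)\big)
\ge\varepsilon\big(A_{B_k}(v_k)-v_k(\Delta_k)\big)\ge 0.
$$
\end{proposition}

\begin{proof}
Lemma~\ref{lemma:Wronskian} can be rewritten as
$$
\frac{n}{lN}\sum_iv(g_i)\le A(v)-\sum_{j=2}^k\frac{\gamma_j}{lN}\big(A(v)-n\zeta_j\big).
$$
Since $-K_X\sim nH$, the maximum of the left-hand side over all bases tends to $S(v)$.
By Lemma~\ref{lemma:contact}, it remains to bound $\gamma_k/(lN)$ from below. The set $P$
contains all pairs $(\alpha,\beta)$ such that
$$
\beta_{ia}\le\frac{l}{4n},\qquad\alpha_2,\ldots,\alpha_{k-1}\le\frac l4,\qquad
\frac l4\le\alpha_k-\rho_k\le\frac l2.
$$
Their number has order $l^{nk-1}$, as does $N$, and each of them has $s_k\ge l/4$.
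\end{proof}

In particular, $A(v)\ge S(v)>0$ for every $v$. This proves Theorem~\ref{theorem:singular}.

We turn to Theorem~\ref{theorem:main}. The cases $k=2$ and $(n,k)=(1,3)$ were recalled in
the introduction. So let $X=X_f$ be any smooth hypersurface with $n(k-2)\ge2$.

\begin{lemma}
\label{lemma:CY}
Each $\Delta_j$ is an irreducible variety of positive dimension with canonical
singularities and trivial canonical class. The pair $(B_j,\Delta_j)$ is purely log terminal.
\end{lemma}

\begin{proof}
Let $Z\subset\P^n\times B_j$ be the scheme of pairs $(x_1,b)$ for which $f$ vanishes
identically in the $j$-th group of variables. It is given by $n+1$ equations of multidegree
$(1,\ldots,1)$. A linear relation between their differentials at a point of $Z$ would be a
point of the $j$-th factor, and would give a singular point of $X$. So $Z$ is smooth of
pure dimension $\dim B_j-1$. Its image under the projection $\pi$ to $B_j$ is the locus
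$\det(M)=0$. In particular, $\det(M)$ is not identically zero.

Push forward to $B_j$ the Koszul resolution of $\cO_Z$. Only the two extreme terms have
non-zero direct images, and the map between them is multiplication by $\det(M)$ (this is
the Cayley--Kempf construction, see \cite[Chapters~2 and~3]{GKZ94}). Hence
$R\pi_*\cO_Z\cong\cO_{\Delta_j}$. Thus $\Delta_j$ is normal. It is ample and
$\dim B_j\ge 2$, so it is irreducible. The fibers of $Z\to\Delta_j$ are linear spaces, so
this morphism is birational, and $\Delta_j$ has rational singularities. They are canonical,
because $K_{\Delta_j}\sim0$. The last assertion follows from inversion of adjunction
(see \cite{Ko97}).
\end{proof}

By Theorem~\ref{theorem:singular}, the manifold $X$ is K-semistable. Suppose that it is not
K-stable, and let $v$ be a valuation given by Lemma~\ref{lemma:RC}.
Proposition~\ref{proposition:estimate} yields
$$
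n\,\wt(\theta_k)=A(v)>0,\qquad A_{B_k}(v_k)=v_k(\Delta_k).
$$
If $v_k$ is not trivial, then it is a multiple of $\ord_{\Delta_k}$ by Lemma~\ref{lemma:CY}.
Then $\C(\Delta_k)$ lies in the residue field of $v$, and a rationally connected variety
dominates $\Delta_k$. This is impossible, as $\Delta_k$ has positive dimension and Kodaira
dimension zero. So $v_k$ is trivial.

We can apply this argument to any ordering of the $k\ge3$ factors. Thus, for every $i$, we
have $\wt(\theta_i)>0$, and $v$ is trivial on the function field of the $i$-th factor.
The latter means that $x_{i1},\ldots,x_{in}$ have algebraically independent residues, so
that $dx_{i1},\ldots,dx_{in}$ are part of a basis of $\Lambda$. Therefore
$$
\min_a v\Big(\frac{\partial f}{\partial x_{ia}}\Big)=\wt(\theta_i)>0
$$
for every $i$. So $X$ is singular along the center of $v$. This contradiction proves
Theorem~\ref{theorem:main}.

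\section{Blow-ups of the quintic del Pezzo threefold}
\label{section:V5}

Let $X$ be the blow-up of $V_5$ along a smooth twisted cubic, let $E$ be the exceptional
divisor, and let $H$ be the pull-back of the hyperplane class. The conic bundle
$\pi\colon X\to\P^2$ is given by $h=H-E$. One has $-K_X\sim H+h\sim E+2h$, so both $E$ and
$H$ have degree $2$ on the fibers of $\pi$.

\begin{lemma}
One has $E\cong\P^1\times\P^1$, with $h\vert_E$ of bidegree $(1,1)$ and $H\vert_E$ of
bidegree $(3,0)$.
\end{lemma}

\begin{proof}
The divisor $h$ has degree $1$ on the fibers of $E$ over the twisted cubic. Any other curve
in $E$ has $H$-degree at least $3$, so it is not contracted by $\pi$. Thus $h\vert_E$ is
ample, and its square is $2$. The assertion follows.
\end{proof}

So $E\to\P^2$ is the quotient by the exchange of the factors. In affine coordinates it is
$(s,t)\mapsto(e_1,e_2)=(s+t,st)$, and the branch conic $R$ has equation $(s-t)^2=0$.
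We use $\Delta$ also for the affine equation of the discriminant.

Fix a valuation $v$. Let $v_B$ be its restriction to the base $B=\P^2$, and put
$A_B=A_B(v_B)$. Theorem~\ref{theorem:V5} will follow from two inequalities.

\begin{proposition}
\label{proposition:V5}
For $\epsilon=0$ and for $\epsilon=1$, one has
$$
A(v)-S(v)\ge\frac{A_B-v(\Delta)}{4}+\frac{15\epsilon}{416}\Big(A_B-\frac32v(R)\Big).
$$
\end{proposition}

Adjoin $s$ and $t$ to $\C(X)$, and extend $v$ to the resulting field. Choose the coordinate
on $\P^1$ so that $v(s)\ge0$ and $v(t)\ge0$. Put
$$
w=\wt(de_1\wedge de_2)=\wt(ds\wedge dt)+v(s-t),\qquad\nu=A(v)-v(E)-w.
$$
Then $w\ge A_B$ by Remark~\ref{remark:base}.

Over a neighborhood $U\subset\mathbb{A}^2$ of the generic point of the center of $v_B$, the
threefold $X$ is given in $\P^2\times U$ by a quadratic form $Q(x_1,x_2,z)$, and $E$ is given
by $z=0$. Put $q=Q(x_1,x_2,1)$. Let $0\le j<l$, and put
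$$
d=l-j,\qquad m=4l-2j,\qquad n=l+j.
$$
A section of $-lK_X$ that vanishes to order at least $j$ along $E$ is represented by a
polynomial $g(x_1,x_2)$ of degree at most $d$, and its valuation is $v(g)+lv(E)$. As a
section of $-lK_X-jE$, it restricts to $E$ as a polynomial $G$ of bidegree at most $(m,n)$.
Every such $G$ occurs by Kodaira vanishing, since $-lK_X-(j+1)E$ is nef.

\begin{lemma}
\label{lemma:projectors}
There are linear operators $\Pi_\pm$ and non-zero functions $\phi_\pm$, the latter
independent of $l$ and $j$, such that $v(\phi_+\phi_-)=v(\Delta)$ and
$$
\Pi_+g=\phi_+^d\,G(s,t),\qquad\Pi_-g=\phi_-^d\,G(t,s),\qquad v(\Pi_\pm g)\ge v(g)-2d\nu.
$$
\end{lemma}

\begin{proof}
Consider the derivation $\vartheta=q_{x_2}\partial_{x_1}-q_{x_1}\partial_{x_2}$ over
$\C(s,t)$. For every function $g$ we have $de_1\wedge de_2\wedge dg=\vartheta(g)\,\omega$,
where $\omega=de_1\wedge de_2\wedge dx_1/q_{x_2}$. Over $U$, the divisor of $\omega$ is
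$-E$. So \eqref{eq:weights} gives $v(\vartheta g)\ge v(g)-\nu$.

Write $\approx$ for equality up to a factor of valuation zero. Let $p_+$ and $p_-$ be the
values of the vector $(x_1,x_2)$ at the points $(s,t)$ and $(t,s)$ of $E$, in the standard
trivialization of $\cO(3,0)$. Since $E$ is embedded in $\P^1\times U$ over $U$, we have
$\det(p_+,p_-)\approx s-t$. The quadratic part of $q$ vanishes on $p_\pm$, and its
discriminant is $\approx(s-t)^2$. Write
$$
(x_1,x_2)=o+u_+p_++u_-p_-,
$$
where $o$ is the center of the affine conic $q=0$. Then $q=\lambda u_+u_-+q(o)$, where
$\lambda\approx(s-t)^2$ and $q(o)\approx\Delta/(s-t)^2$. Hence, on $X$,
$$
u_+u_-\approx\frac{\Delta}{(s-t)^4},\qquad\vartheta u_\pm=\pm\kappa u_\pm,
$$
where $\kappa\in\C(s,t)$ and $\kappa\approx s-t$. In particular, $v(\kappa)\ge-\nu$.

The function $g$ is a $\C(s,t)$-linear combination of $u_-^d,\ldots,u_-,1,u_+,\ldots,u_+^d$.
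The coefficients of $u_+^d$ and $u_-^d$ are $G(s,t)$ and $G(t,s)$. So we can take
$\phi_\pm=\kappa^2u_\pm$ and
$$
\Pi_\pm=\frac{1}{(2d)!}\prod_{|i|\le d,\ i\ne\pm d}(\vartheta-i\kappa).
$$
Each of the $2d$ factors lowers $v$ by at most $\nu$.
\end{proof}

Let $T$ be the set of integer points $(a,b)$ of $[0,m]\times[0,n]$. For $\epsilon\in\{0,1\}$,
put
$$
T_+=\Big\{(a,b)\in T\ \Big\vert\ a+\epsilon b<\frac{m+\epsilon n}{2}\Big\},\qquad
T_-=\Big\{(a,b)\in T\ \Big\vert\ a+\epsilon b\le\frac{m+\epsilon n}{2}\Big\}.
$$

\begin{lemma}
\label{lemma:interpolation}
On polynomials $G$ of bidegree at most $(m,n)$, consider the functionals
$(\partial_1^a\partial_2^bG)(s,t)$ for $(a,b)\in T_+$ and $(\partial_1^a\partial_2^bG)(t,s)$
for $(a,b)\in T_-$. Their determinant on any complex basis lies in $\C^*\cdot(s-t)^e$, where
$$
e=\sum_T(a+b)-\sum_{T_+}(a+b)-\sum_{T_-}(a+b).
$$
\end{lemma}

\begin{proof}
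The reflection $(a,b)\mapsto(m-a,n-b)$ maps $T_-$ onto $T\setminus T_+$, so the matrix is
square. Its determinant is a homogeneous polynomial of degree $e$ in $s$ and $t$. For
complex numbers $s\ne t$, expand $G(x,y)$ in the basis
$$
(x-s)^a(x-t)^{m-a}(y-t)^b(y-s)^{n-b},\qquad(a,b)\in T.
$$
The sets $T_\pm$ are closed under decreasing the coordinates. So if the first group of
functionals kills $G$, then the coefficients indexed by $T_+$ vanish. If the second group
kills $G$, then all other coefficients vanish. Thus the determinant has no zeros with
$s\ne t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:V5}]
Any two filtrations of a vector space have a common adapted basis. So the maximum in the
definition of $S(v)$ is attained by a basis adapted to $\ord_E$. Its elements of order $l$
along $E$ contribute $O(l^3)$, which is negligible, and no larger order occurs. For $j<l$,
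let $g_1,\ldots,g_{|T|}$ represent its elements of order $j$. The corresponding polynomials
$G_i$ form a basis in bidegree $(m,n)$.

Let $\xi_1,\xi_2$ be the derivations that Lemma~\ref{lemma:derivations} attaches to
$ds,dt$, and let $\xi_1',\xi_2'$ be those attached to $dt,ds$. We apply
Lemma~\ref{lemma:determinant} to the $g_i$ and the operators
$$
\xi_2^b\,\xi_1^a\,\Pi_+\quad\text{for }(a,b)\in T_+,\qquad
(\xi_2')^b(\xi_1')^a\,\Pi_-\quad\text{for }(a,b)\in T_-.
$$
On $\C(s,t)$ we have $\xi_2=\partial_t$, and $\xi_1-\partial_s$ is a multiple of
$\partial_t$. Hence $\xi_2^b\xi_1^a\Pi_+g$ equals $\phi_+^d(\partial_1^a\partial_2^bG)(s,t)$
plus a combination, with coefficients independent of $G$, of other derivatives of orders
$(a',b')$ such that $a'\le a$ and $a'+b'\le a+b$. Each of these either vanishes, because
$b'>n$, or has $(a',b')\in T_+$. The same holds for the second group. After triangular row
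operations, Lemma~\ref{lemma:interpolation} shows that the determinant lies in
$$
\C^*\cdot\phi_+^{d|T_+|}\phi_-^{d|T_-|}(s-t)^e.
$$

Now we sum over $j$ and let $l\to\infty$. Put $u=j/l$ and rescale by $l$, so that $d=1-u$,
$m=4-2u$ and $n=1+u$. In the limit each of $T_\pm$ is half of the rectangle, with barycenter
$$
\Big(\frac m4+\frac{\epsilon n^2}{12m},\ \frac n2-\frac{\epsilon n^2}{6m}\Big).
$$
The variable $u\in[0,1]$ is distributed with density $\frac{3}{13}mn$. The mean values of
$d$, $m$, $n$ and $n^2/m$ are $1/2$, $3$, $3/2$ and $45/52$. Put $\eta=15\epsilon/416$.
Then the mean barycenter is $(\frac34+2\eta,\frac34-4\eta)$, and the mean of $e/(l|T|)$ is
$\frac94-(\frac32-2\eta)=\frac34+2\eta$. The derivations $\xi_i$ and $\xi_i'$ contribute
$$
\Big(\frac34-4\eta\Big)\wt(ds\wedge dt)+3\eta\big(\wt(ds)+\wt(dt)\big)
\le\Big(\frac34-\eta\Big)\big(w-v(s-t)\big).
$$
Adding the contributions of $E$, of the operators $\Pi_\pm$ and of the determinant, we get
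\begin{align*}
S(v)&\le v(E)+\nu+\frac{v(\Delta)}{4}+\Big(\frac34+2\eta\Big)v(s-t)
+\Big(\frac34-\eta\Big)\big(w-v(s-t)\big)\\
&=A(v)-\frac{w-v(\Delta)}{4}-\eta\big(w-3v(s-t)\big).
\end{align*}
It remains to use $w\ge A_B$ and $v(R)=2v(s-t)$.
\end{proof}

The pair $(\P^2,\Delta)$ is log canonical, so the case $\epsilon=0$ shows that $X$ is
K-semistable.

\begin{lemma}
If $X$ is not special, then it is K-stable.
\end{lemma}

\begin{proof}
Suppose that $S(v)=A(v)$. If $v_B$ is trivial, then we may assume that $v=\ord_D$ for a
prime divisor $D\subset X$ that dominates $\P^2$. If $D=E$, then $S(v)$ is the mean of $u$,
which is $1/2$. Otherwise $D\sim aH-bE$ with $a>b\ge0$, so $D-H$ is effective. Since
$-K_X-H\sim h$ is not big, we again get $S(v)<1=A(v)$.

Thus $v_B$ is not trivial. Proposition~\ref{proposition:V5} gives $v(\Delta)=A_B$ and
$v(R)\ge\frac23A_B>0$. By the equality, either $v_B$ is a multiple of the order along a
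component of $\Delta$, or it is monomial with respect to the two branches at a node.
In the first case the component is $R$. It meets the residual line of $\Delta$ at a node, so
$X$ is special. In the second case, let $c_1,c_2>0$ be the weights. If both branches were
transversal to $R$, we would have $v(R)=\min(c_1,c_2)\le A_B/2$. So $X$ is special again.
\end{proof}

\begin{lemma}
If $X$ is special, then there is a test configuration for $X$ with central fiber $X_0$.
The threefold $X_0$ is special.
\end{lemma}

\begin{proof}
Put $\mathcal{S}=\pi_*\cO_E(3,0)$, so that $\det\mathcal{S}\cong\cO_{\P^2}(2)$. The bundle
$\pi_*\cO_X(H)$ is an extension of $\mathcal{S}$ by $\cO_{\P^2}(1)$. It splits, because duality
for $E\to\P^2$ gives
$$
\mathrm{Ext}^1\big(\mathcal{S},\cO_{\P^2}(1)\big)\cong H^1\big(E,\cO_E(-1,2)\big)=0.
$$
By adjunction, $X$ is a divisor of class $2H-h$ in $\P(\mathcal{S}\oplus\cO_{\P^2}(1))$. So
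its equation is
$$
q_2+z\ell+z^2c=0.
$$
Here $z=0$ defines $\P(\mathcal{S})$, the form $q_2$ is the $\mathrm{SL}_2(\C)$-invariant
equation of $E$ in $\P(\mathcal{S})$, the section $\ell\in H^0(\mathcal{S})$ is a polynomial
of degree at most $3$ in one variable, and $c=c_0+c_1(s+t)+c_2st$. Up to non-zero constants
in front of the two terms, the determinant of this quadratic form is
$$
\Delta=c\,(s-t)^2+\ell(s)\ell(t).
$$

Move the node that makes $X$ special to the point $s=t=0$. The tangent line to $R$ there is
$e_2=0$. So the quadratic part of $\Delta$ in $e_1,e_2$ is a non-degenerate form divisible by
$e_2$. Therefore $\Delta$ has order exactly $3$ as a polynomial in $s$ and $t$. This gives
$$
\ell(0)=\ell'(0)=c_0=0,\qquad c_1\ne0.
$$
The diagonal torus of $\mathrm{SL}_2(\C)$ fixes $q_2$ and $s+t$, and acts on the remaining
monomials of $\ell$ and $c$ with non-zero weights of the same sign. It degenerates $X$ to the
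threefold
$$
q_2+c_1(s+t)z^2=0.
$$
This threefold is smooth, since the line $s+t=0$ is transversal to $R$. Its anticanonical
class $H+h$ is ample, so it belongs to the family 2.20. The torus acts on it, so it is $X_0$.
Its discriminant contains $R$.
\end{proof}

Since $X_0$ is K-polystable, this test configuration has zero Futaki invariant. So a special
threefold is not K-stable, and it is K-polystable only if it is isomorphic to $X_0$.
This completes the proof of Theorem~\ref{theorem:V5}.

\begin{thebibliography}{99}

\bibitem{AZ22}
H.\,Abban, Z.\,Zhuang, \emph{K-stability of Fano varieties via admissible flags}\\
Forum of Mathematics, Pi \textbf{10} (2022), e15

\bibitem{Book}
C.\,Araujo, A.-M.\,Castravet, I.\,Cheltsov, K.\,Fujita, A.-S.\,Kaloghiros,
J.\,Martinez-Garcia, C.\,Shramov, H.\,S\"uss, N.\,Viswanathan,
\emph{The Calabi problem for Fano threefolds}\\
L.M.S. Lecture Note Series \textbf{485} (2023)

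\bibitem{Be77}
A.\,Beauville, \emph{Vari\'et\'es de Prym et jacobiennes interm\'ediaires}\\
Annales Scientifiques de l'\'Ecole Normale Sup\'erieure \textbf{10} (1977), 309--391

\bibitem{BL23}
G.\,Belousov, K.\,Loginov, \emph{K-stability of Fano threefolds of rank $4$ and degree $24$}\\
European Journal of Mathematics \textbf{9} (2023)

\bibitem{Ber13}
R.\,Berman, \emph{K\"ahler--Einstein metrics, canonical random point processes and birational geometry}\\
arXiv:1307.3634 (2013)

\bibitem{BJ20}
H.\,Blum, M.\,Jonsson, \emph{Thresholds, valuations, and K-stability}\\
Advances in Mathematics \textbf{365} (2020), 107062

\bibitem{BHJ17}
S.\,Boucksom, T.\,Hisamoto, M.\,Jonsson,
\emph{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}\\
Annales de l'Institut Fourier \textbf{67} (2017), 743--841

\bibitem{CDG26}
L.\,Campo, K.\,DeVleming, T.\,Duarte Guerreiro, \emph{K-stability of complete intersections}\\
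arXiv:2608.09293 (2026)

\bibitem{CS09}
I.\,Cheltsov, C.\,Shramov, \emph{Extremal metrics on del Pezzo threefolds}\\
Proceedings of the Steklov Institute of Mathematics \textbf{264} (2009), 30--44

\bibitem{CDS15}
X.\,Chen, S.\,Donaldson, S.\,Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds}, I--III\\
Journal of the American Mathematical Society \textbf{28} (2015), 183--278

\bibitem{Fu19}
K.\,Fujita, \emph{A valuative criterion for uniform K-stability of $\mathbb{Q}$-Fano varieties}\\
Journal f\"ur die Reine und Angewandte Mathematik \textbf{751} (2019), 309--338

\bibitem{FO18}
K.\,Fujita, Y.\,Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}\\
Tohoku Mathematical Journal \textbf{70} (2018), 511--521

\bibitem{GKZ94}
I.\,Gelfand, M.\,Kapranov, A.\,Zelevinsky,
\emph{Discriminants, resultants, and multidimensional determinants}\\
Birkh\"auser, Boston, 1994

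\bibitem{Ko97}
J.\,Koll\'ar, \emph{Singularities of pairs}\\
Proceedings of Symposia in Pure Mathematics \textbf{62} (1997), 221--287

\bibitem{Li17}
C.\,Li, \emph{K-semistability is equivariant volume minimization}\\
Duke Mathematical Journal \textbf{166} (2017), 3147--3218

\bibitem{LX14}
C.\,Li, C.\,Xu, \emph{Special test configuration and K-stability of Fano varieties}\\
Annals of Mathematics \textbf{180} (2014), 197--232

\bibitem{LX26}
K.\,Liu, H.\,Xu, \emph{K\"ahler--Einstein metrics on quartic hypersurfaces}\\
arXiv:2611.38927 (2026)

\bibitem{MM83}
S.\,Mori, S.\,Mukai, \emph{On Fano $3$-folds with $B_2\ge 2$}\\
Advanced Studies in Pure Mathematics \textbf{1} (1983), 101--129

\bibitem{Te16}
M.\,Temkin, \emph{Metrization of differential pluriforms on Berkovich analytic spaces}\\
Nonarchimedean and Tropical Geometry, Springer, 2016, 195--285

\bibitem{Ti87}
G.\,Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds with $c_1(M)>0$}\\
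Inventiones Mathematicae \textbf{89} (1987), 225--246

\bibitem{Ti15}
G.\,Tian, \emph{K-stability and K\"ahler--Einstein metrics}\\
Communications on Pure and Applied Mathematics \textbf{68} (2015), 1085--1156

\bibitem{XZ26}
C.\,Xu, Z.\,Zhuang, \emph{Open problems in K-stability of Fano varieties}\\
arXiv:2601.15576 (2026)

\bibitem{XZ26b}
C.\,Xu, Z.\,Zhuang, H.\,Guenancia,
\emph{Stable degeneration, non-degenerate forms, and Kaledin's conjecture}\\
arXiv:2606.02401 (2026)

\bibitem{Zh06}
Q.\,Zhang, \emph{Rational connectedness of log $\mathbb{Q}$-Fano varieties}\\
Journal f\"ur die Reine und Angewandte Mathematik \textbf{590} (2006), 131--142

\end{thebibliography}

\end{document}
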